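\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sech}{sech}

\title[Exact multiplicity of coupled solitary waves]{Exact multiplicity and stability of solitary waves \\ in a coupled system of long and short waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the sign-definite solitary waves of the Korteweg--de Vries (KdV) equation coupled to the linear Schr\"odinger (LS) equation, for every coupling constant $k>0$. Up to symmetries and scaling, they form one analytic curve, which starts at the first pitchfork bifurcation of the KdV soliton. The curve has no turning point if $k\ge 5/192$ and exactly one if $k<5/192$. This gives the exact number of such waves for every speed and frequency. We also find the critical speed below which a wave is an orbitally stable local minimizer of energy at fixed mass and momentum, and above which it is a saddle point. Beyond a positive critical speed the wave is orbitally unstable. All sign-changing waves are saddle points.
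\end{abstract}

\maketitle

\section{Introduction}

The interaction of a long dispersive wave $u$ with the envelope $\psi$ of a packet of short waves is described by the KdV--LS system
\begin{equation}\label{pde}
\begin{cases}
u_t+uu_x+u_{xxx}+(|\psi|^2)_x=0,\\
i\psi_t+\psi_{xx}+ku\psi=0.
\end{cases}
\end{equation}
Systems of this type arise for capillary--gravity waves \cite{KSK} and for surface waves above an internal wave \cite{CGS}. We take $k>0$, the case in which coupled waves bifurcate from the KdV solitons. The system is globally well posed in $H^1(\R,\R)\times H^1(\R,\mathbb C)$ \cite{CL}, and it conserves the mass, momentum, and energy
\begin{gather*}
Q=\frac1k\int|\psi|^2dx,\qquad P=\frac12\int u^2dx-\frac1k\operatorname{Im}\int\overline\psi\psi_x\,dx,\\
H=\int\Big(\frac12u_x^2-\frac16u^3+\frac1k|\psi_x|^2-u|\psi|^2\Big)dx.
\end{gather*}

For $k=\frac16$ there are explicit solitary waves, whose stability was studied by Chen \cite{Chen}. Stable sets of solitary waves were constructed variationally in \cite{AA,Angulo} and, for every $k>0$ and all values of $Q>0$ and $P$, by Albert and Bhattarai \cite{AB}. The last result does not identify the speeds and frequencies of the minimizers.

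The work closest to ours is that of Hornick and Pelinovsky \cite{HP}. Their Theorem~1 gives a sequence of pitchfork bifurcations from the KdV soliton. Near the bifurcation points, the first new family consists of local minimizers of $H$ at fixed $P$ and $Q$, and the others consist of saddle points. The proof assumes that a certain bifurcation coefficient is nonzero, and the sign of this coefficient is computed numerically.

The equations for the wave profile form a quadratic elliptic system. Without the self-interaction term $U^2$, its positive solution is unique and nondegenerate. This was proved by Lopes \cite{Lopes} on the line (see also \cite{ACS}) and recently by Chen and Wang \cite{CW} in dimensions up to five. For related systems with self-interaction, two positive solutions are known to coexist in some parameter ranges \cite{Colorado,WS}. We are not aware of an exact count for \eqref{pde}.

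{\em The purpose of this paper is to replace the local description of \cite{HP} by a global one: we find all sign-definite solitary waves, count them, and decide which of them are constrained minimizers, for every $k>0$ and with no smallness or nondegeneracy assumption.}

We count the waves by showing that the solution curve can turn in only one direction. For scalar equations this strategy goes back to \cite{KLO,OS}. To apply it here, we take the logarithmic derivative of the short-wave amplitude as the independent variable. The system then becomes one second-order equation, which we control by explicit barriers.

Section \ref{sec2} states the results. The global branch is constructed in Section \ref{sec3}, and its turning points are counted in Section \ref{sec4}. Section \ref{sec5} deals with the Morse index and with stability.

\section{Main results}\label{sec2}

\subsection{Existence and multiplicity of traveling waves}

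Solitary waves of \eqref{pde} have the form $u=U(\xi)$, $\psi=e^{-i\omega t+ic\xi/2}A(\xi)$, $\xi=x-ct$, where the real profiles $U,A\in H^2(\R)$ solve
\begin{equation}\label{ode}
U''=cU-\tfrac12U^2-A^2,\qquad A''=-(\Omega+kU)A,\qquad \Omega=\omega+\tfrac14c^2.
\end{equation}
As in \cite{HP}, we assume $c>0$ and $\Omega<0$. We call a solution with $A>0$ a {\em positive wave}. The first equation implies $U>0$. If $(U,A)$ solves \eqref{ode} with parameters $(1,-\lambda)$, then
\begin{equation}\label{scaling}
\big(cU(\sqrt c\,\xi),\ cA(\sqrt c\,\xi)\big)
\end{equation}
solves it with parameters $(c,-c\lambda)$. The ratio $\theta=A(0)/U(0)$ is invariant under this scaling. Define $p>0$ by $p(p+1)=12k$, and put
\[
U_0=3\sech^2(\xi/2),\qquad A_0=\sech^p(\xi/2),\qquad \lambda_0=\frac{p^2}4,\qquad k_*=\frac5{192}.
\]
Here $U_0$ is the KdV soliton with $c=1$, and $A_0$ is the ground state of $-\partial^2-kU_0$, with eigenvalue $-\lambda_0$. The first bifurcation point of \cite{HP} is $\Omega_c=-c\lambda_0$. The value $k=k_*$ corresponds to $p=\frac14$. A dot denotes the derivative in $\theta$.

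\begin{theorem}\label{thm1}
Let $k>0$. For every $\theta\in(0,\infty)$ there is exactly one even positive wave with $c=1$ and $A(0)/U(0)=\theta$. This wave and its frequency $\Omega=-\lambda(\theta)$ are analytic in $\theta$, and every positive wave is obtained from one of them by \eqref{scaling} and a translation. We have $(U,A,\lambda)\to(U_0,0,\lambda_0)$ as $\theta\to0$, and $\lambda\to0$ as $\theta\to\infty$. Up to translations, the following holds for every $c>0$.
\begin{itemize}
\item[(a)] If $k\ge k_*$, then $\dot\lambda<0$ on $(0,\infty)$. There is exactly one positive wave for $\Omega\in(\Omega_c,0)$ and none for $\Omega\le\Omega_c$.
\item[(b)] If $k<k_*$, then $\lambda$ has exactly one critical point $\theta_*$, and $\ddot\lambda(\theta_*)<0$. The value $\Omega_*=-c\lambda(\theta_*)$ lies in $(-\frac35kc,\Omega_c)$. There is no positive wave for $\Omega<\Omega_*$, exactly one for $\Omega=\Omega_*$, exactly two for $\Omega\in(\Omega_*,\Omega_c)$, and exactly one for $\Omega\in[\Omega_c,0)$.
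\end{itemize}
\end{theorem}

We set $\theta_*=0$ if $k\ge k_*$.

\subsection{Variational characterization}

A solitary wave is a critical point of $\Lambda=H+cP-\omega Q$. Perturb $U$ by $w$ and $A$ by $z_1+iz_2$. In the variables $v=(w,z_1,z_2)\in X=(H^1(\R))^3$, the Hessian of $\Lambda$ is \cite[Lemma 1]{HP}
\[
\cL=\begin{pmatrix}\cL_J&0\\0&L_2\end{pmatrix},\qquad
\cL_J=\begin{pmatrix}L_1&-2A\\-2A&L_2\end{pmatrix},\qquad
\begin{aligned}L_1&=-\partial^2+c-U,\\ L_2&=\tfrac2k(-\partial^2-\Omega-kU).\end{aligned}
\]
The gradients of $P+\frac c2Q$ and of $Q$ are
\[
\ell_1=(U,0,\tfrac2kA'),\qquad \ell_2=(0,\tfrac2kA,0).
\]
Let $\hL$ be the restriction of the form $\langle\cL v,v\rangle$ to $Y=\{v\in X:\langle\ell_1,v\rangle=\langle\ell_2,v\rangle=0\}$. Its null space contains the space $\cK=\operatorname{span}\{(U',A',0),(0,0,A)\}$ generated by translations and phase rotations. We call $\hL$ {\em nondegenerate} if its null space equals $\cK$. We write $n(\cdot)$ for the Morse index, and call the wave a {\em saddle point} if $n(\hL)\ge1$. Orbital stability is understood in $H^1\times H^1$, modulo the two symmetries.

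The scaling \eqref{scaling} is not a symmetry of \eqref{pde}, so stability depends on $c$ as well as on $\theta$. For the waves with $c=1$, put
\[
m(\theta)=\tfrac12\|U\|_{L^2}^2,\qquad q(\theta)=\tfrac1k\|A\|_{L^2}^2,\qquad \Gamma=m\dot q-q\dot m,
\]
and define the critical speed
\[
c_*(\theta)=\begin{cases}
3\Gamma/(q\dot q)&\text{if }\Gamma>0,\ \dot q>0,\\
\infty&\text{if }\Gamma>0,\ \dot q\le0,\\
0&\text{if }\Gamma\le0.
\end{cases}
\]

\begin{theorem}\label{thm2}
Let $k>0$. Every solitary wave for which $A$ changes sign is a saddle point. For the positive wave with parameters $(c,\theta)$, the following holds.
\begin{itemize}
\item[(a)] We have $n(\cL)=2$ for $\theta<\theta_*$ and $n(\cL)=1$ for $\theta\ge\theta_*$. If $\theta\ne\theta_*$, then $\ker\cL=\cK$.
\item[(b)] If $c<c_*(\theta)$, the wave is a nondegenerate local minimizer of $H$ at fixed $P$ and $Q$, and it is orbitally stable.
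\item[(c)] If $c>c_*(\theta)$, the wave is a saddle point. If $3\Gamma<cq\dot q$, and in particular if $c>c_*(\theta)>0$, it is spectrally and orbitally unstable.
\item[(d)] We have $c_*(\theta)\to\infty$ as $\theta\to0$, and $c_*(\theta)=\infty$ for large $\theta$. The number $c_0(k)=\inf_{\theta>\theta_*}c_*(\theta)$ is positive and finite.
\end{itemize}
\end{theorem}

Thus, for $k\ge k_*$, the whole family $\Omega\in(\Omega_c,0)$ is orbitally stable if $c<c_0(k)$, and it contains unstable waves if $c>c_0(k)$.

\begin{remark}
The assertion of \cite[Theorem 1]{HP} on the first family is the limit $\theta\to0$ of (b) and (d). It now includes $k=k_*$, where the bifurcation coefficient vanishes. The assertion on the other families is contained in the first statement of Theorem \ref{thm2}. We do not decide the borderline case $c=c_*(\theta)$, nor the dynamical stability of the saddle points not covered by the second sentence of (c).
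\end{remark}

\subsection{An example and the road map}

For $k=\frac16$ and $c=1$, the positive waves are
\[
U=12\lambda\sech^2(\sqrt\lambda\,\xi),\qquad A^2=(1-4\lambda)U,\qquad 0<\lambda<\tfrac14,
\]
so that $m=96\lambda^{3/2}$ and $q=144\lambda^{1/2}(1-4\lambda)$. Hence $c_*=\infty$ for $\lambda\le\frac1{12}$, and $c_*=4\lambda/[(1-4\lambda)(12\lambda-1)]$ for $\lambda>\frac1{12}$. The explicit wave is therefore unstable if
\[
(c-4|\Omega|)(12|\Omega|-c)>4|\Omega|,
\]
and stable if the opposite strict inequality holds. In particular, $c_0(\frac16)=1+\frac{\sqrt3}2$.

\begin{remark}
Section 4.3 of \cite{HP} suggests that all these explicit waves are constrained minimizers. The constraint used there is $\langle U,w\rangle=0$, which omits the third component of $\ell_1$. The omitted term does not affect the limit $\theta\to0$ at fixed $c$, but it causes the instability of fast waves.
\end{remark}

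Theorem \ref{thm1} follows from Proposition \ref{p-curve}, which gives the curve, and Propositions \ref{p-large}, \ref{p-middle}, and \ref{p-small}, which treat $k\ge\frac16$, $k_*\le k<\frac16$, and $k<k_*$. Theorem \ref{thm2} follows from Propositions \ref{p-morse}--\ref{p-dyn}. From now on we write $x$ for $\xi$.

\section{The global branch of positive waves}\label{sec3}

\subsection{Properties of the profiles}

The first lemma is the standard method of moving planes; compare \cite{Lopes}.

\begin{lemma}\label{l-sym}
After a translation, a positive wave is even, and $U',A'<0$ for $x>0$.
\end{lemma}

\begin{proof}
Write \eqref{ode} as $-\Phi_i''+d_i\Phi_i=F_i(\Phi)$, with $\Phi=(U,A)$ and $(d_1,d_2)=(c,-\Omega)$. In the positive quadrant, each $F_i$ is strictly increasing in both variables and has nondecreasing partial derivatives. Choose $x_0$ so that $(\partial_UF_i+\partial_AF_i)(\Phi(x))<d_i$ for $x\ge x_0$, and let $W^\mu(x)=\Phi(2\mu-x)-\Phi(x)$ for $x\ge\mu$. A negative minimum $-d=\min_{i,x}W_i^\mu(x)$ cannot be attained at a point $x\ge x_0$, since there we would have
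\[
-d_id\ge F_i(\Phi+W^\mu)-F_i(\Phi)>-d_id.
\]
Hence $W^\mu\ge0$ for $\mu\ge x_0$. Let $[\mu_0,\infty)$ be the maximal interval of such $\mu$; its endpoint is finite since $\Phi$ decays. For $\mu\ge\mu_0$, the strong maximum principle shows that either $W^\mu\equiv0$, or both components are positive for $x>\mu$ and have positive slope at $x=\mu$. If the second alternative held at $\mu_0$, then for $\mu$ near $\mu_0$ we would have $W^\mu\ge0$ on $[\mu,x_0]$, and hence everywhere. So $W^{\mu_0}\equiv0$. For $\mu>\mu_0$ the second alternative holds, and it gives $\Phi_i'(\mu)<0$.
\end{proof}

All positive waves below are even. For $c=1$ and $\Omega=-\lambda$, we introduce
\begin{equation}\label{vars}
\beta=-\frac{2A'}A,\qquad g=\frac{b^2-\beta^2}{4k},\qquad y=U-g,\qquad \eta=\frac yg,\qquad b=2\sqrt\lambda,
\end{equation}
and the function $f(s)=s^2-\frac13s^3$.

\begin{lemma}\label{l-vars}
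We have $y>0$, $g>0$, and
\begin{equation}\label{basic}
\beta'=2ky,\qquad g'=-\beta y,\qquad (U')^2=f(U)-2A^2y.
\end{equation}
The map $\beta:\R\to(-b,b)$ is a diffeomorphism, and
\begin{equation}\label{bounds}
\beta^2y^2\le f(g),\qquad |U'|\le(1+b)y.
\end{equation}
If $b<1$, then as $x\to\infty$ the function $e^{bx}y$ has a positive limit, $\eta\to1$, and $y'/y\to-b$.
\end{lemma}

\begin{proof}
The first two identities in \eqref{basic} follow from the equation for $A$. They give $(A^2y)'=A^2U'$ and $(A^2g)'=U(A^2)'$. Since $kA^2g=\lambda A^2-(A')^2$ decays, we get for $x\ge0$
\[
A^2y=\int_x^\infty A^2|U'|>0,\qquad A^2g=\int_x^\infty U|(A^2)'|>0.
\]
Multiplying the equation for $U$ by $U'$ now gives the third identity, and hence $U<3$. The profiles decay exponentially because the origin is a hyperbolic equilibrium. Therefore $e^{bx}A^2$ has a positive limit and $\beta\to b$.

By the last display, $g(x)$ is the mean of $U$ with respect to the probability measure $A(x)^{-2}|(A^2)'(s)|\,ds$ on $(x,\infty)$. Since $\beta$ increases, $\beta y$ is at most the mean of $|U'|\le\sqrt{f(U)}$. The function $\sqrt f$ is concave on $[0,3]$, so Jensen's inequality gives $\beta y\le\sqrt{f(g)}$.

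The function $h=-U'$ satisfies $h''=(1-U)h+(A^2)'<h$ for $x>0$. Thus $e^{-x}(h'+h)$ decreases to zero, so $e^xh$ increases. Since $e^{bx}A^2$ also increases, the formula for $A^2y$ gives $y\ge h/(1+b)$.

Finally, let $b<1$. Iterating $U=\frac12e^{-|x|}*(\frac12U^2+A^2)$ gives $U=O(e^{-b|x|})$. Dominated convergence then gives $U\sim A^2/(1-b^2)$ and $U'\sim-bU$. Hence $y\sim g\sim U/2$ and $y'=U'+\beta y\sim-by$.
\end{proof}

In particular,
\begin{equation}\label{apriori}
\lambda/k<U(0)<3,\qquad |U'|<U,\qquad A''(0)<0.
\end{equation}

\subsection{Continuation of the branch}

Put $\gamma=-\Omega/k$, so that $A''=k(\gamma-U)A$. The linearization of \eqref{ode} with respect to $(U,A,c,\gamma,k)$ in the direction $(w,z,c_1,\gamma_1,k_1)$ is
\begin{equation}\label{lin}
w''=(c-U)w-2Az+c_1U,\qquad z''=k(\gamma-U)z+k(\gamma_1-w)A+\tfrac{k_1}kA''.
\end{equation}

\begin{lemma}\label{l-lin}
At a positive wave, let $w,z\in H^2(\R)$ be even, solve \eqref{lin}, and vanish at $x=0$. If $k_1=0$, then $c_1=\gamma_1=0$ and $w=z=0$. If $k_1>0$, then $c_1<0<\gamma_1$.
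\end{lemma}

\begin{proof}
The system \eqref{ode} has the first integral $\frac12(U')^2+\frac1k(A')^2-\frac c2U^2+\frac16U^3+(U-\gamma)A^2$. Its linearization is constant along solutions of \eqref{lin} and vanishes at infinity. At $x=0$ this gives
\[
\tfrac12c_1U(0)^2+\gamma_1A(0)^2=0.
\]
It therefore suffices to exclude the case $k_1\ge0$, $c_1\ge0\ge\gamma_1$, $(k_1,c_1)\ne(0,0)$.

In this case $z''(0)<0$. Let $(0,x_1)$ be the maximal interval on which $z<0$. There $w''-(c-U)w>0$, so $w>0$ for small $x>0$. With $h=-U'$, we have
\[
(hw'-h'w)'=h\big(w''-(c-U)w\big)-(A^2)'w>0
\]
as long as $w>0$. Thus $w/h$ increases, and $w>0$ on all of $(0,x_1)$. On this interval
\[
Az'-A'z=k\int_0^x(\gamma_1-w)A^2+\frac{k_1}k\Big(AA'-\int_0^x(A')^2\Big)<0,
\]
so $z/A$ decreases and $x_1=\infty$. As $x\to\infty$, the left side tends to zero and the right side to a negative limit. This is a contradiction.
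\end{proof}

\begin{proposition}\label{p-curve}
The statements of Theorem \ref{thm1} that precede (a) and (b) hold. The kernel of $\cL_J$ on even functions is trivial if $\dot\lambda\ne0$, and is spanned by $(\dot U,\dot A)$ if $\dot\lambda=0$. For fixed $\theta$, the ratio $\lambda/k$ is strictly increasing in $k$.
\end{proposition}

\begin{proof}
\underline{Local structure.} On even functions, the derivative of \eqref{ode} with respect to $(U,A,c,\Omega)$ is a Fredholm operator of index two. By Lemma \ref{l-lin}, evaluation at $x=0$ maps its kernel injectively into $\R^2$. Hence the kernel is two-dimensional and {\em the derivative is onto}. Solutions near a positive wave are positive, because $\Omega$ remains the lowest eigenvalue of $-\partial^2-kU$. Thus the even positive waves form an analytic surface with local coordinates $(U(0),A(0))$. By scaling, those with $c=1$ form an analytic one-dimensional manifold $\mathcal S$ with local coordinate $\theta$. This also proves the claim about the kernel.

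\underline{Compactness.} Take a sequence in $\mathcal S$. By \eqref{apriori}, $\lambda$ and $U(0)$ are bounded. So is $A(0)$, since $U(0)\ge\int_0^\infty e^{-x}A^2\ge A(0)^2/(1+b)$. We may assume that $\lambda$ converges.

Suppose $\lambda\to0$. Then $U(0)\to0$, because $U\ge U(0)e^{-|x|}$ and $-\partial^2-\delta e^{-|x|}$ has a negative eigenvalue for every $\delta>0$. The inequality $U''(0)\le0$ gives $\theta^2\ge1/U(0)-\frac12\to\infty$.

Otherwise, a subsequence converges locally to a nonzero, nonnegative, even solution which is nonincreasing for $x>0$. Its limit at infinity is an equilibrium at which the first integral vanishes. At an equilibrium we have $(U-\gamma)A=0$ and $0\le U\le2$, and the first integral equals $-f(U)/2$. So the limit at infinity is zero. By monotonicity, the profiles are uniformly small for large $x$. They therefore decay exponentially, uniformly along the subsequence, and converge in $H^2$. The limit is either a point of $\mathcal S$ or $(U_0,0,\lambda_0)$.

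It follows that $\theta:\mathcal S\to(0,\infty)$ is a proper local diffeomorphism, so all its fibers have the same cardinality. The two limits in Theorem \ref{thm1} also follow.

\underline{Uniqueness.} By the theorem on bifurcation from a simple eigenvalue \cite{CR} (see the proof of \cite[Proposition 2]{HP}), the even solutions with $A\ne0$ near $(U_0,0,\lambda_0)$ form one analytic curve,
\begin{equation}\label{local}
\begin{gathered}
U=U_0+s^2W+O(s^4),\qquad A=sA_0+O(s^3),\\
\lambda=\lambda_0+ks^2\frac{\langle A_0^2,W\rangle}{\|A_0\|_{L^2}^2}+O(s^4),
\end{gathered}
\end{equation}
where $W$ is the even decaying solution of $(-\partial^2+1-U_0)W=A_0^2$. The waves with $s>0$ are positive, and $\theta=s/3+O(s^3)$. Hence the fibers over small $\theta$, and therefore all fibers, consist of one point.

\underline{Dependence on $k$.} By the implicit function theorem, we may vary $k$ while keeping $U(0)$ and $A(0)$ fixed. Lemma \ref{l-lin} shows that $\lambda/k=\gamma/c$ has a positive derivative.
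\end{proof}

The bifurcation coefficient, which is computed numerically in \cite{HP}, has a closed form.

\begin{lemma}\label{l-coef}
We have $\langle A_0^2,W\rangle=\dfrac{1-4p}{(1+p)^2}\|A_0^2\|_{L^2}^2$. In particular, if $k<k_*$, then $\dot\lambda>0$ for small $\theta$.
\end{lemma}

\begin{proof}
Let $F=A_0^2=(U_0/3)^p$. The equation for $W$ integrates to $U_0'W'-U_0''W=-U_0F/(1+p)$. We multiply this by $F/U_0$ and integrate by parts. We also pair the equation for $W$ with $F$. Since $(FU_0'/U_0)'=F''/p=F(p-\frac p3U_0-\frac16U_0)$, the two results are
\begin{align*}
\int FW\Big(1+p-\frac{2+p}3U_0\Big)&=\frac1{1+p}\int F^2,\\
\int FW\Big(1-p^2-\frac{(2+p)(3-2p)}6U_0\Big)&=\int F^2.
\end{align*}
Eliminating $\int FWU_0$ proves the formula.
\end{proof}

\section{Turning points of the branch}\label{sec4}

\subsection{Reduction to a scalar equation}

Throughout this section $c=1$, and we put
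\[
\kappa=\tfrac23-4k,\qquad a=1+\beta^2-g.
\]
Eliminating $A^2$ between \eqref{ode} and \eqref{basic} gives $2yU''-(U')^2=yf'(U)-f(U)$. We substitute $U=g+y$, $U'=y'-\beta y$, and $U''=y''-\beta y'-2ky^2$, and obtain
\begin{equation}\label{yeq}
2yy''-(y')^2=ay^2-\kappa y^3-f(g).
\end{equation}
Now take $\beta$ as the independent variable, so that $\partial_x=2ky\,\partial_\beta$. By \eqref{vars}, $g$ and $a$ are explicit functions of $\beta$ and $\lambda$, and \eqref{yeq} becomes the scalar equation
\begin{equation}\label{N}
\cN[y]:=4k^2(2yy_{\beta\beta}+y_\beta^2)-a+\kappa y+\frac{f(g)}{y^2}=0.
\end{equation}
Its linearization in $y$ is
\begin{equation}\label{Nprime}
\cN'\varphi=8k^2\big((y\varphi_\beta)_\beta+y_{\beta\beta}\varphi\big)+\kappa\varphi-\frac{2f(g)}{y^3}\varphi=\frac2y(\varphi''-V\varphi),
\end{equation}
where, after eliminating $y_{\beta\beta}$ by \eqref{N},
\[
2V=\frac{3f(g)+(y')^2}{y^2}-a.
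\]

Let $\cD=\partial_\theta-\frac{\dot\beta}{2ky}\partial_x$ denote the derivative along the branch at fixed $\beta$.

\begin{lemma}\label{l-kernel}
The functions $\beta,\dot\beta,\ddot\beta$ and all their $x$-derivatives are bounded. If $\dot\lambda=0$ at some $\theta$, then, for one choice of sign, $\varphi=\pm\cD y$ is a bounded even solution of $\varphi''=V\varphi$ with $\varphi(0)>0$.
\end{lemma}

\begin{proof}
By \eqref{ode}, the branch is smooth with values in every Sobolev space. Differentiating $\beta'=2kU-2\lambda+\frac12\beta^2$ in $\theta$ gives
\[
(A^2\dot\beta)'=A^2(2k\dot U-2\dot\lambda),\qquad (A^2\ddot\beta)'=A^2(2k\ddot U-2\ddot\lambda+\dot\beta^2).
\]
Since $A\beta=-2A'$, the function $A\dot\beta$ is bounded. We may therefore integrate the first equation from infinity. As $A^{-2}\int_x^\infty A^2$ is bounded for $x\ge0$, so is $\dot\beta$. The same argument then applies to $\ddot\beta$, and the equations bound the $x$-derivatives.

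If $\dot\lambda=0$, then $\cD g=\cD a=0$, so $\cN'\cD y=0$. Moreover, $\cD y=\dot U-\dot\beta U'/(2ky)$ is even, and it is bounded by \eqref{bounds}. Its value at zero is $\dot U(0)$. If this were zero, the identity $f(U(0))=2A(0)^2(U(0)-\lambda/k)$ would give $\dot A(0)=0$. That contradicts $A(0)=\theta U(0)$.
\end{proof}

\begin{lemma}\label{l-eta}
If $k\ge\frac16$, then $\eta\le1$. If $k<\frac16$, then $1<\eta<1/p$, and $\eta'<0$ for $x>0$.
\end{lemma}

\begin{proof}
Let $r=y/U=\eta/(1+\eta)\in(0,1)$ and $\alpha=-U'/U$. By \eqref{ode} and \eqref{basic},
\[
r'=\beta r-\alpha(1-r),\qquad \alpha'=\tfrac16U-(2r-1)A^2/U,\qquad \beta'=2krU.
\]
Hence $F=UA^2r'$ vanishes at $0$ and at $\infty$, and
\[
F'=U^2A^2(1-r)G,\qquad G=\Big(\frac{2kr^2}{1-r}-\frac16\Big)+(2r-1)\frac{A^2}{U^2}.
\]
The first term of $G$ increases with $r$ and vanishes at $r_p=1/(1+p)$. On a maximal subinterval of $(0,\infty)$ where $r>\max(\frac12,r_p)$, the function $F$ would increase strictly from a nonnegative to a nonpositive value. So $r\le\max(\frac12,r_p)$, and similarly $r\ge\min(\frac12,r_p)$. This proves the claim for $k\ge\frac16$, where $p\ge1$.

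Let $k<\frac16$. Then $\frac12<r<r_p$, since at a point of equality $r''$ would have the wrong sign. Eliminating $\beta$, we compute
\[
\Big((2r-1)\frac{A^2}{U^2}\Big)'=\frac{A^2}{rU^2}\big(r'+(2r-1)(3r-1)\alpha\big).
\]
Thus $G'>0$ at every $x>0$ where $F\ge0$. On a maximal interval where $F>0$, the derivative $F'$ would have to be positive at some point and negative at a later one. This is impossible because $G$ increases there. So $F\le0$. A zero $x_1>0$ of $F$ would be a maximum with $G(x_1)=0$ and $F''(x_1)>0$, which is also impossible.
\end{proof}

\begin{proposition}\label{p-large}
If $k\ge\frac16$, then $\dot\lambda<0$ for all $\theta$.
\end{proposition}

\begin{proof}
By \eqref{bounds} and Lemma \ref{l-eta}, $2V\ge2(1-g/3)\eta^{-2}-1+g>1$. Every nonzero even solution of $\varphi''=V\varphi$ is therefore unbounded, so $\dot\lambda\ne0$ by Lemma \ref{l-kernel}. The sign follows from $\lambda\to0$ as $\theta\to\infty$.
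\end{proof}

\subsection{Positivity and barriers}

In this subsection we assume
\begin{equation}\label{standing}
k<\tfrac16,\qquad \lambda\le\tfrac32k.
\end{equation}
Then $b<1$ and $g\le\frac32$, so $f'(g)>0$. By Lemmas \ref{l-vars} and \ref{l-eta}, $y'=(g\eta)'<0$ for $x>0$, and $V\to1$ at infinity.

\begin{lemma}\label{l-pos}
Assume \eqref{standing} and $\dot\lambda=0$. Then the function $\varphi$ of Lemma \ref{l-kernel} is positive, and $\varphi,\varphi'=O(e^{-3|x|/4})$.
\end{lemma}

\begin{proof}
The decay holds because $\varphi$ is bounded and $V\to1$. Differentiating \eqref{N} in $\beta$ gives
\[
\cN'y_\beta=2\beta+\frac\beta{2k}\Big(1+\frac{f'(g)}{y^2}\Big)>0\qquad(x>0).
\]
Hence $\varphi_0=-y'/y=-2ky_\beta$ satisfies $\varphi_0>0$ and $\varphi_0''<V\varphi_0$ for $x>0$, and it tends to $b$ at infinity. The quotient $\varphi/\varphi_0$ therefore has no positive local maximum and no negative local minimum on $(0,\infty)$, and it tends to zero. If it vanished at some $x_1>0$, it would vanish on $(x_1,\infty)$, and $\varphi$ would be zero.
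\end{proof}

\begin{lemma}\label{l-barrier}
Assume \eqref{standing}. Let $\sigma,\tau$ be smooth functions of $\beta\in[0,b)$ such that $\sigma/g\to1$ and $\tau\to1+b$ as $\beta\to b$. Put
\begin{gather*}
Z=y'+\tau y-\sigma,\qquad B=\frac{Z+2\sigma}{2y},\\
R=\frac{f(g)-\sigma^2}{y^2}+\tau^2-a+4k\sigma_\beta+(\kappa-4k\tau_\beta)y.
\end{gather*}
Then, for $x\ge0$,
\begin{equation}\label{Z}
Z'=BZ-\frac12yR,\qquad Z(x)=\frac12\int_x^\infty e^{-\int_x^sB}\,y(s)R(s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
We have $Z'=y''+\tau y'+2ky(\tau_\beta y-\sigma_\beta)$, while \eqref{yeq} gives
\[
2y(y''+\tau y')=(Z+\sigma)^2+(a-\tau^2)y^2-\kappa y^3-f(g).
\]
This proves the differential equation. By Lemma \ref{l-vars}, $Z\to0$ and $B\to1$ at infinity, which gives the integral formula.
\end{proof}

\subsection{The case $k_*\le k<\frac16$}

\begin{proposition}\label{p-middle}
If $k_*\le k<\frac16$, then $\lambda<\lambda_0$ and $\dot\lambda<0$ for all $\theta$.
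\end{proposition}

\begin{proof}
Consider a point of the branch with $\lambda\le\lambda_0$. Since $\lambda_0/k=3p/(1+p)<\frac32$, condition \eqref{standing} holds. Put $\nu=1/b$ and $\nu_0=1/p$. Then $\eta<\nu_0\le\nu$, $\nu_0\le4$, and $4k=(\nu_0+1)/(3\nu_0^2)$.

\underline{The barrier.} Apply Lemma \ref{l-barrier} with $\sigma=\nu\beta g$ and $\tau=(\nu+1)\beta$. Then $Z(0)=0$. Using $\nu^2\beta^2=1-4k\nu^2g$, we find $R=g\,\Theta(\eta)$, where
\[
\Theta(\eta)=\big(4k\nu^2-\tfrac13\big)\eta^{-2}+1+4k\nu-4k\nu^2+\big(\tfrac23-4k(\nu+2)\big)\eta.
\]
Since $4k\nu^2-\frac13\ge\nu_0/3$, we have for $0<\eta<\nu_0$
\begin{equation}\label{Theta}
\Theta_\eta<-\frac2{3\nu_0^2}+\frac23-4k(\nu_0+2)=4k(\nu_0-4)\le0.
\end{equation}
If $\nu=\nu_0$, substitution shows that $\Theta(\nu_0)=0$. Then $R>0$, and \eqref{Z} contradicts $Z(0)=0$. So $\lambda$ never equals $\lambda_0$ on the branch. As $\lambda\to0$ for $\theta\to\infty$, we conclude that $\lambda<\lambda_0$ for all $\theta$.

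By \eqref{Theta} and Lemma \ref{l-eta}, $\Theta(\eta(x))$ is strictly increasing in $x>0$. Since $Z(0)=0$, the integrand in \eqref{Z} changes sign exactly once, from negative to positive. Hence $Z>0$, and so $B>0$, for $x>0$. The function $E=4kZ/g+\beta\,\Theta(\eta)$ vanishes at $x=0$, and \eqref{basic} and \eqref{Z} give
\[
E'=\frac{4kZ}g(B+\beta\eta)+\beta\,\Theta_\eta\,\eta'>0.
\]
Therefore $E>0$ for $x>0$.

\underline{A supersolution.} With $g$ as the independent variable, $\partial_x=-\beta y\,\partial_g$ and $\cN=\cN_0+\cN_1$, where
\begin{align*}
\cN_0&=b^2(2yy_{gg}+y_g^2-1)-1+\eta^{-2},\\
\cN_1&=-4kg(2yy_{gg}+y_g^2-1)-4kyy_g+g+\kappa y-\tfrac13g\eta^{-2}.
\end{align*}
These are homogeneous of degrees $0$ and $1$ in $(g,y)$. For $y_t(g)=y(tg)/t$ we thus have $\cN[y_t](g)=(1-t^{-1})\,\cN_0[y](tg)$. Differentiating at $t=1$ gives
\[
\cN'\varphi_1=\cN_0[y],\qquad \varphi_1=gy_g-y=-\frac{gy'}{\beta y}-y.
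\]
Eliminating $y_{gg}$ by $\cN[y]=0$, we obtain
\[
\nu^2\beta^2\cN_0[y]=4kyy_g-\Big[\big(4k\nu^2-\tfrac13\big)g\eta^{-2}+(1-4k\nu^2)g+\kappa y\Big]=-\frac{gE}\beta.
\]
Hence $\varphi_1''-V\varphi_1<0$ for $x>0$. The function $\varphi_1$ is smooth and even in $x$. Both $\varphi_1$ and $\varphi_1''$ are bounded, and so $\varphi_1'$ is bounded too.

If $\dot\lambda=0$, Lemma \ref{l-pos} and integration by parts give $\int_0^\infty\varphi\,(\varphi_1''-V\varphi_1)\,dx=0$ with $\varphi>0$. This is a contradiction. Hence $\dot\lambda$ never vanishes, and it is negative.
\end{proof}

\subsection{The case $k<k_*$}

\begin{proposition}\label{p-small}
If $k<k_*$, then $\lambda<\frac35k$ for all $\theta$, and $\ddot\lambda<0$ wherever $\dot\lambda=0$. Consequently, $\lambda$ has exactly one critical point.
\end{proposition}

\begin{proof}
For $k=k_*$, Proposition \ref{p-middle} gives $\lambda/k<\lambda_0/k=\frac35$. By the monotonicity in Proposition \ref{p-curve}, $\lambda/k<\frac35$ also for $k<k_*$. Thus \eqref{standing} holds, and
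\[
4k<\tfrac5{48},\qquad \kappa>\tfrac{27}{48},\qquad 0<g<\tfrac35,\qquad |\beta|<b<\tfrac14.
\]

\underline{The barrier.} Apply Lemma \ref{l-barrier} with
\[
\sigma=\sqrt{f(g)},\qquad \tau=(a-4k\sigma_\beta)^{1/2}=(1+\beta^2-g+2\beta\sigma_g)^{1/2},
\]
so that $R=(\kappa-4k\tau_\beta)y$. For $0\le g\le\frac35$ we have
\[
\sigma_g=\frac{1-g/2}{(1-g/3)^{1/2}}\in\big[\tfrac7{10},1\big],\qquad -2\sigma_{gg}=\frac{2-g/2}{3(1-g/3)^{3/2}}\in[0,1].
\]
For $0\le\beta<\frac14$ it follows that $\tau\ge\frac35+\beta$ and
\[
4k\tau\tau_\beta=4k(\beta+\sigma_g)+\beta-2\beta^2\sigma_{gg}\le\frac{5+65\beta}{48}<\frac{27}{48}\Big(\frac35+\beta\Big)<\kappa\tau.
\]
Hence $R>0$ and $Z>0$. In other words, $0<\sigma-y'<\tau y$ for $x\ge0$.

The function $\rho=\sigma/y=(1-g/3)^{1/2}/\eta$ increases to $1$ on $[0,\infty)$. Since $\rho'=2k\sigma_\beta-\sigma y'/y^2$, we obtain
\begin{equation}\label{rho}
\rho^2-\rho'-V=\frac12\Big(\tau^2-\frac{(\sigma-y')^2}{y^2}\Big)>0.
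\end{equation}

\underline{A bound for the kernel.} Suppose $\dot\lambda=0$, and let $\varphi>0$ be as in Lemma \ref{l-pos}. The functions $\Xi_\pm=\rho\varphi\pm\varphi'$ satisfy
\[
\Xi_+'=\rho\,\Xi_+-(\rho^2-\rho'-V)\varphi,\qquad \Xi_-'=-\rho\,\Xi_-+(\rho^2+\rho'-V)\varphi.
\]
Both expressions in parentheses are positive, by \eqref{rho} and $\rho'\ge0$. We integrate the first equation from infinity, and the second from $x=0$, where $\Xi_->0$. This gives $\Xi_\pm>0$, that is,
\begin{equation}\label{grad}
|\varphi'|<\rho\varphi\qquad(x\ge0).
\end{equation}

\underline{The direction of turning.} Apply $\cD^2$ to \eqref{N}. With $\chi=\cD^2y$ and $\dot\lambda=0$, we get
\begin{equation}\label{second}
\cN'\chi+8k^2(2\varphi\varphi_{\beta\beta}+\varphi_\beta^2)+\frac{6f(g)}{y^4}\varphi^2+\frac{\ddot\lambda}k\Big(1+\frac{f'(g)}{y^2}\Big)=0.
\end{equation}
We multiply \eqref{second} by $\varphi\,d\beta=2ky\varphi\,dx$ and integrate by parts over $x>0$. The boundary terms are $4k(\varphi\chi'-\varphi'\chi)$ and $8k\varphi^2\varphi'/y$. They vanish at $x=0$ by parity. To estimate them at infinity, write
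\[
\chi=\cD\dot y-\frac{\cD(\dot\beta y')}{2ky}+\frac{\dot\beta y'\,\cD y}{2ky^2}.
\]
Since $y=\beta'/(2k)$ and $y'/y$ is bounded, Lemma \ref{l-kernel} gives $\chi,\chi'=O(y^{-2})=O(e^{x/2})$. By Lemma \ref{l-pos}, both boundary terms tend to zero. We arrive at
\[
\ddot\lambda\int_0^\infty\Big(y+\frac{f'(g)}y\Big)\varphi\,dx=-6k\int_0^\infty\frac\varphi y\big(\rho^2\varphi^2-(\varphi')^2\big)\,dx.
\]
The integral on the left is positive, and so is the one on the right, by \eqref{grad}. Hence $\ddot\lambda<0$.

Every critical point of $\lambda$ is thus a strict local maximum, so there is at most one. There is at least one, since $\dot\lambda>0$ for small $\theta$ by Lemma \ref{l-coef} and $\lambda\to0$ as $\theta\to\infty$.
\end{proof}

This completes the proof of Theorem \ref{thm1}.

\section{Characterization and stability of the solitary waves}\label{sec5}

\subsection{The Morse index}

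\begin{proposition}\label{p-morse}
If $A$ changes sign, then $n(\hL)\ge1$. For positive waves, Theorem \ref{thm2}(a) holds. If $k<k_*$, then $\dot q(\theta_*)\ne0$.
\end{proposition}

\begin{proof}
If $A$ changes sign, then $L_2A=0$ implies that $L_2$ has a negative eigenvalue, with an eigenfunction $\phi$. The Gram matrix of $\cL_J$ on the vectors $(0,\phi)$ and $(\epsilon A^2,A)$ has diagonal entries $\langle L_2\phi,\phi\rangle<0$ and $-4\epsilon\int A^4+O(\epsilon^2)$, and off-diagonal entries $O(\epsilon)$. It is negative definite for small $\epsilon>0$. Hence $n(\cL)=n(\cL_J)+n(L_2)\ge3$, and two constraints leave $n(\hL)\ge1$.

Now consider a positive wave. By scaling we may take $c=1$. We have $L_2\ge0$, with kernel spanned by $A$. If $v=(U'\zeta_1,A'\zeta_2)$ has compact support in $(0,\infty)$, then
\[
\langle\cL_Jv,v\rangle=\int_0^\infty\Big((U'\zeta_1')^2+\tfrac2k(A'\zeta_2')^2+2AA'U'(\zeta_1-\zeta_2)^2\Big)dx.
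\]
By density and Fatou's lemma, the form is nonnegative on $H_0^1(0,\infty)^2$ and vanishes only on multiples of $(U',A')$. So $\cL_J\ge0$ on odd functions, with kernel spanned by $(U',A')$. On even functions it is nonnegative when $v(0)=0$, so its index is at most two. By Proposition \ref{p-curve}, the even kernel is trivial for $\theta\ne\theta_*$. The index is therefore constant on $(0,\theta_*)$ and on $(\theta_*,\infty)$.

Differentiation along the branch and along the scaling \eqref{scaling} gives
\begin{equation}\label{derivs}
\cL_J(\dot U,\dot A)=-\dot\lambda\,(0,\tfrac2kA),\qquad \cL_J(U+\tfrac x2U',A+\tfrac x2A')=-(U,\tfrac2k\lambda A).
\end{equation}
Hence an eigenvalue $\mu$ of $\cL_J$ with eigenvector $e=(e_1,e_2)$ satisfies
\begin{equation}\label{exchange}
\mu\,\langle e,(\dot U,\dot A)\rangle=-\tfrac2k\dot\lambda\,\langle e_2,A\rangle.
\end{equation}
At $\theta=0$, the operator $\cL_J$ on even functions has one negative eigenvalue and a simple zero eigenvalue with eigenvector $(0,A_0)$. For its continuation to small $\theta>0$, both inner products in \eqref{exchange} are positive by \eqref{local}. So for small $\theta$ the index is one if $\dot\lambda<0$ and two if $\dot\lambda>0$.

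Let $k<k_*$. At $\theta_*$, the even kernel is spanned by $e=(\dot U,\dot A)$. If $\langle\dot A,A\rangle$ were zero, \eqref{derivs} would give $\langle\dot U,U\rangle=0$ as well. Then $e$ would annihilate the range of the derivative shown to be onto in Proposition \ref{p-curve}. Thus $\dot q(\theta_*)\ne0$, and by \eqref{exchange} the small eigenvalue changes sign at $\theta_*$. As the index cannot exceed two, it drops to one.
\end{proof}

\subsection{The constrained Hessian}

Put $\Delta=3\Gamma-cq\dot q$.

\begin{proposition}\label{p-constr}
If $\Delta\ne0$, then $\hL$ is nondegenerate. We have $n(\hL)=0$ if $c<c_*$, $n(\hL)\ge1$ if $c>c_*$, and $n(\hL)=1$ if $\Delta<0$. Moreover, $\Gamma>0$ for $\theta\ge\theta_*$, and Theorem \ref{thm2}(d) holds.
\end{proposition}

\begin{proof}
The wave with parameters $(c,\theta)$ has $M:=\frac12\|U\|_{L^2}^2=c^{3/2}m$, $Q=c^{3/2}q$, and $|\Omega|=c\lambda$. Pairing the two identities in \eqref{derivs} gives $\dot m+\lambda\dot q=\frac32q\dot\lambda$, and hence
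\begin{equation}\label{Gamma}
\Gamma=(m+\lambda q)\dot q-\tfrac32q^2\dot\lambda.
\end{equation}

A null vector of $\hL$ solves $\cL v=-\alpha_1\ell_1-\alpha_2\ell_2$. Since $L_2(xA/2)=-\frac2kA'$, we may subtract an element of $\cK$ so that $z_2=\alpha_1xA/2$ and $(w,z_1)$ is even. Then $(w,z_1)$ is tangent to the surface of positive waves, with $dc=\alpha_1$ and $d|\Omega|=\alpha_2$. The constraints read $dM-\frac12Q\,dc=dQ=0$. In the coordinates $(c,\theta)$, this linear system has determinant $\frac12c^2\Delta$. This proves the first claim.

For $\theta\ne\theta_*$, both $\ell_i$ are orthogonal to $\ker\cL$. The standard index formula \cite[Chapter 5]{KP} states that $n(\cL)-n(\hL)$ is the number of nonnegative eigenvalues of the matrix $\mathbf D=-(\langle\cL^{-1}\ell_i,\ell_j\rangle)$. Taking $(c,|\Omega|)$ as coordinates, we find
\[
\mathbf D=\mathbf D_0-\begin{pmatrix}Q/2&0\\0&0\end{pmatrix},\qquad \mathbf D_0=\frac{\partial(M,Q)}{\partial(c,|\Omega|)},
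\]
and therefore
\[
\det\mathbf D_0=\frac{3c\,\Gamma}{2\dot\lambda},\qquad \det\mathbf D=\frac{c\,\Delta}{2\dot\lambda},\qquad \mathbf D_{22}=\frac{\sqrt c\,\dot q}{\dot\lambda}.
\]

\underline{If $\theta>\theta_*$,} then $\dot\lambda<0$ and $n(\cL)=1$. The matrix $\mathbf D_0$ belongs to the constraints $(U,0,0)$ and $\ell_2$, so each of $\mathbf D_0$ and $\mathbf D$ has at most one nonnegative eigenvalue. By homogeneity, the form of $\mathbf D_0$ on the vector $(c,|\Omega|)$ equals $\frac32(cM+|\Omega|Q)>0$. Hence $\det\mathbf D_0<0$, that is, $\Gamma>0$. If $c<c_*$, then $\Delta>0$, so $\det\mathbf D<0$ and $n(\hL)=0$. If $c>c_*$, then $\Delta<0$, so $\mathbf D$ is negative definite and $n(\hL)=1$.

\underline{If $\theta<\theta_*$,} then $\dot\lambda>0$ and $n(\cL)=2$. By \eqref{Gamma}, $\dot q\le0$ implies $\Gamma<0$. Thus $c<c_*$ implies $\dot q>0$ and $\Delta>0$, so $\mathbf D$ is positive definite and $n(\hL)=0$. If $\Delta<0$, then $\det\mathbf D<0$ and $n(\hL)=1$. If $c>c_*$ and $\Delta\ge0$, then necessarily $\dot q<0$, so $\mathbf D_{22}<0$ and $n(\hL)\ge1$.

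\underline{If $\theta=\theta_*>0$,} then $\Gamma=(m+\lambda q)\dot q\ne0$ by Proposition \ref{p-morse}. By continuity from the right, $\Gamma>0$ and $\dot q>0$. For $c\ne c_*$ the form $\hL$ is nondegenerate, so its index is the same as for nearby $\theta$.

It remains to prove (d). By \eqref{local}, as $\theta\to0$ we have $q\sim C\theta^2$ and $\dot q\sim2C\theta$ with $C>0$, while $\dot m=O(\theta)$. Hence $c_*=3m/q-3\dot m/\dot q$ is finite and tends to infinity.

For large $\theta$, put $U=\lambda\tilde U(\sqrt\lambda\,x)$, $A=\sqrt\lambda\,\tilde A(\sqrt\lambda\,x)$, and $T_\lambda=(1-\lambda\partial^2)^{-1}$. Then \eqref{ode} with $c=1$ becomes
\[
\tilde U=T_\lambda\big(\tilde A^2+\tfrac\lambda2\tilde U^2\big),\qquad \tilde A=kT_1(\tilde U\tilde A)\qquad\text{in }H^1_{\rm even}\times H^3_{\rm even}.
\]
The operators $\partial_\lambda T_\lambda=\partial^2T_\lambda^2:H^3\to H^1$ and $\partial_\lambda(\lambda T_\lambda)=T_\lambda^2:H^1\to H^1$ are bounded uniformly in $\lambda>0$. At $\lambda=0$ there is the solution $\tilde A=\sqrt{2/k}\,\sech x$, $\tilde U=\tilde A^2$. It is nondegenerate, since $-\partial^2+1-6\sech^2x$ is invertible on even functions. The implicit function theorem continues it to small $\lambda>0$, with $\partial_\lambda\tilde A$ bounded. These solutions are positive, because $-1$ remains the lowest eigenvalue of $-\partial^2-k\tilde U$. By Theorem \ref{thm1} they are the waves with large $\theta$. Since $kq=\sqrt\lambda\,\|\tilde A\|_{L^2}^2$, we have $dq/d\lambda>0$ for small $\lambda$. Thus there is $\lambda_1>0$ such that $\dot q<0$ and $c_*=\infty$ whenever $\lambda<\lambda_1$.

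If $\theta>\theta_*$ and $\dot q>0$, then \eqref{Gamma} gives $c_*>3\lambda\ge3\lambda_1$. Hence $c_0>0$. Finally, $c_0<\infty$ because $\dot q>0$ for $\theta$ slightly above $\theta_*$.
\end{proof}

\begin{remark}
For $k\ge k_*$, the inequality $\Gamma>0$ says that $q/m$ increases along the whole branch. A positive wave is then determined, up to translation, by $\|U\|_{L^2}$ and $\|A\|_{L^2}$. In particular, the minimizers with prescribed $L^2$ norms obtained for \eqref{pde} in \cite[Theorem 1.1]{AB} are unique up to the symmetries.
\end{remark}

\subsection{Orbital stability and instability}

The linearization of \eqref{pde} at the wave is $v_t=\cJ\cL v$, where $\cJ(w,z_1,z_2)=(w',\frac k2z_2,-\frac k2z_1)$. We use the following consequence of the index theorem of Lin and Zeng \cite{LZ}. Suppose that $\cJ$ is skew-adjoint, and that $\cL$ is a bounded symmetric form on $X$ which is coercive on a subspace of finite codimension. Let $k_0$ be the number of nonpositive directions of $\cL$ on the generalized kernel of $\cJ\cL$ modulo $\ker\cL$. If $n(\cL)-k_0$ is odd, then $\cJ\cL$ has a positive eigenvalue.

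\begin{proposition}\label{p-dyn}
Let $\hL$ be nondegenerate at a positive wave. If $n(\hL)=0$, the wave is a local minimizer of $H$ at fixed $P$ and $Q$, and it is orbitally stable. If $n(\hL)=1$, then $\cJ\cL$ has a positive eigenvalue, and the wave is orbitally unstable.
\end{proposition}

\begin{proof}
The first part is the usual Lyapunov argument \cite{GSS}. The essential spectrum of $\cL$ is positive, so $\hL$ is coercive on $Y\cap\cK^\perp$. Let $\Lambda_0,P_0,Q_0$ be the values of $\Lambda,P,Q$ at the wave. For large $C$, the conserved functional $\Lambda-\Lambda_0+C(P-P_0)^2+C(Q-Q_0)^2$ is comparable, near the orbit, to the squared distance from it.

Let $n(\hL)=1$. The operator $\cJ$ is injective, and $\cJ\ell_1,\cJ\ell_2$ span $\cK$. Hence the range of $\cJ\cL$ lies in $Y$, and the $\cL$-orthogonal complement of $Y$ is
\[
Y^\sharp=\{v:\cL v\in\operatorname{span}(\ell_1,\ell_2)\}=(\cJ\cL)^{-1}\cK.
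\]
Nondegeneracy gives $Y\cap Y^\sharp=\cK$ and $X=Y+Y^\sharp$. By the first equality, $\cJ\cL v\in Y^\sharp$ implies $v\in Y^\sharp$, so $Y^\sharp$ is the generalized kernel of $\cJ\cL$. By the second, the form $\cL$ is nondegenerate on $Y^\sharp/\ker\cL$, and $n(\cL)-k_0=n(\hL)=1$. Thus $\cJ\cL e_+=\mu e_+$ for some $\mu>0$ and $e_+\ne0$. The reflection $(w,z_1,z_2)(x)\mapsto(w,z_1,-z_2)(-x)$ produces $e_-$ with $\cJ\cL e_-=-\mu e_-$.

The vectors $e_\pm$ belong to $Y$ and to every Sobolev space, and $\langle\cL e_\pm,e_\pm\rangle=0$. A nondegenerate form of index one cannot vanish on a plane, so $\langle\cL e_+,e_-\rangle\ne0$. The plane spanned by $e_\pm$ therefore carries the only negative direction of $\hL$. With $a_\pm=\langle\cL e_\mp,v\rangle$, we obtain
\begin{equation}\label{coercive}
\langle\cL v,v\rangle\ge C^{-1}\|v\|_X^2-C(a_+^2+a_-^2),\qquad v\in Y\cap\cK^\perp.
\end{equation}

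Since $n(\hL)=1$, there are initial data arbitrarily close to the wave with $P=P_0$, $Q=Q_0$, and $\Lambda=\Lambda_0-d$ for some $d>0$. Suppose that such a solution stays, for all $t\ge0$, in a small fixed neighborhood of the orbit. We modulate the position and the phase so that the perturbation $v(t)$ is orthogonal to $\cK$. Differentiating this condition shows that the corrections $\alpha_1,\alpha_2$ to the speed and frequency are $O(\|v\|_X)$, and
\[
v_t=\cJ\cL v+\alpha_1\cJ\ell_1+\alpha_2\cJ\ell_2+O(\|v\|_X^2)\quad\text{in }H^{-2}.
\]
Hence $da_\pm/dt=\pm\mu a_\pm+O(\|v\|_X^2)$. The conservation laws give
\[
\langle\ell_i,v\rangle=O(\|v\|_X^2),\qquad \langle\cL v,v\rangle=-2d+O(\|v\|_X^3).
\]
Together with \eqref{coercive}, they imply $d\le C\|v\|_X^2\le C'(a_+^2+a_-^2)$ if the neighborhood is small enough. Consequently,
\[
\frac{d}{dt}(a_+^2-a_-^2)\ge\mu(a_+^2+a_-^2)\ge\frac{\mu d}{C'}\qquad(t\ge0).
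\]
This contradicts the boundedness of $a_\pm$, so the solution leaves the neighborhood.
\end{proof}

Since $c<c_*$ implies $\Delta>0$, and $c>c_*>0$ implies $\Delta<0$, Propositions \ref{p-morse}--\ref{p-dyn} prove Theorem \ref{thm2}.

\end{document}
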